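# A short proof of the Korevaar–Mazzeo–Pacard–Schoen asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive solution of the conformal scalar curvature equation with a nonremovable isolated singularity is asymptotic to a deformed Fowler solution. We give a short proof of this theorem of Korevaar, Mazzeo, Pacard and Schoen, using only textbook facts. The proof needs no blow-up limits, no classification of global solutions, no Harnack inequality, and no Floquet or Fredholm theory. It gives the relative error $O(|x|^2)$ in every dimension.

## 1. Introduction

Let $n\ge3$ and put
$$m=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2}=1+\frac2m,\qquad c=\frac{n(n-2)}4=m(m+1).$$
We study positive smooth solutions of
$$-\Delta u=c\,u^p\quad\text{in } B_1\setminus\{0\}\subset\mathbb R^n. \tag{1}$$
Write $t=-\log|x|$, $\theta=x/|x|$ and $v(t,\theta)=|x|^mu(x)$. Then (1) becomes
$$v_{tt}+\Delta_\theta v=f(v),\qquad f(s)=m^2s-cs^p. \tag{2}$$

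The ODE $\xi''=f(\xi)$ conserves $H(\xi,\xi')$, where
$$H(s,w)=w^2-m^2s^2+m^2s^{p+1},\qquad \partial_sH=-2f.$$
In the half-plane $s>0$, the only critical point of $H$ is a nondegenerate global minimum at $(\varepsilon_0,0)$, where $\varepsilon_0=((n-2)/n)^{(n-2)/4}$. The negative level sets are
$$\Gamma_\varepsilon=\{H=H(\varepsilon,0)\},\qquad 0<\varepsilon\le\varepsilon_0,$$
and for $\varepsilon<\varepsilon_0$ they are smooth closed curves. The *Fowler solution* $v_\varepsilon$ is the solution of the ODE with $v_\varepsilon(0)=\varepsilon$ and $v_\varepsilon'(0)=0$. It is periodic (constant if $\varepsilon=\varepsilon_0$), with orbit $\Gamma_\varepsilon$. Since $H<0$ on this orbit,
$$\varepsilon\le v_\varepsilon<1,\qquad |v_\varepsilon'|<m\,v_\varepsilon. \tag{3}$$
For $a\in\mathbb R^n$, the *deformed Fowler solution* is
$$v_{\varepsilon,a}(t,\theta)=|\theta-ae^{-t}|^{-m}\,v_\varepsilon\big(t+\log|\theta-ae^{-t}|\big).$$

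**Theorem.** *Let $u$ be a positive smooth solution of (1). Either $u$ extends smoothly across $0$, or there are $\varepsilon\in(0,\varepsilon_0]$, $a\in\mathbb R^n$ and $T\in\mathbb R$ such that*
$$u(x)=|x|^{-m}\Big(v_{\varepsilon,a}\big(-\log|x|+T,\;x/|x|\big)+O(|x|^2)\Big)\qquad\text{as }x\to0.$$
*In the second case $C_1|x|^{-m}\le u\le C_2|x|^{-m}$ near $0$, with $C_1,C_2>0$, and the metric $u^{4/(n-2)}|dx|^2$ is complete at $0$.*

This contains Theorem 1 of [KMPS], which has the remainder $O(|x|^\alpha)$ for some $\alpha>1$.

### Previous proofs

Caffarelli, Gidas and Spruck [CGS] proved asymptotic radial symmetry and convergence to a Fowler solution, using a measure-theoretic form of the moving plane method. The refined statement is due to Korevaar, Mazzeo, Pacard and Schoen [KMPS]. Their proof uses the classification of solutions on $\mathbb R^n$ and on $\mathbb R^n\setminus\{0\}$, several compactness arguments, an iteration of L. Simon, and Fredholm theory in weighted spaces.

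Parts of the proof have been simplified or generalized.

- The upper bound and asymptotic symmetry were treated by moving planes in [CL, CLi] and by moving spheres in [Li, CJSX]. Du and Yang [DY] recently streamlined the moving sphere argument for general nonlinearities, where no classification is available.
- Han, Li and Teixeira [HLT, Theorem 3] derive convergence to a Fowler solution from a general perturbation theorem for ODEs. See also [TZ].
- The next term is obtained from Floquet theory for the linearized operator [KMPS, HLT, HLL]. Expansions to all orders, which build on the leading asymptotics, are in [HLL, HHW].

The shortest complete proof that I can assemble from this literature has four stages. The table compares them with the arguments used here.

| Stage | Known route | This paper |
|---|---|---|
| Upper bound and symmetry | Point selection and rescaling, with moving spheres for the bound and again for symmetry | One moving sphere lemma, applied to $u$ itself |
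| Removability or lower bound | Elliptic estimates for $v$ minus its average, then analysis of an approximate first integral | One identity for $\log v$ |
| Convergence to a Fowler solution | The ODE theorem of [HLT], or Simon's iteration | One integration of the phase |
| The next term | Floquet exponents and the inhomogeneous linear theory | One Wronskian and one explicit barrier |

### What is new

The contribution is the proof. To my knowledge, the following three shortcuts are new.

1. Moving spheres requires an upper bound for $u$ only very near the *centre* of the spheres (Lemma 1). Placing the centres just outside a maximum point gives the sharp upper bound directly (Lemma 2). The same lemma then supplies every derivative bound we need.
2. Identity (9) shows that $v^{4/(n-2)}$ is integrable whenever the Pohozaev constant is nonnegative. This excludes towers of bubbles in one step.
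3. The classical first-mode Jacobi field, multiplied by $e^{-t}$, is a strict barrier for all higher modes; see (15). This replaces the spectral theory and gives the exponent $2$.

The other ideas are known. The proof of Lemma 1 is the standard method of moving spheres [LZhu, LZha], and its conclusion is a local form of Schoen's convexity of round balls [S]. Deriving gradient bounds and asymptotic symmetry from moving spheres follows [Li, CJSX]. Spherical averaging and the use of the Pohozaev constant go back to [CGS]. The Jacobi field is from [MPU, KMPS], and handling the higher modes together in $L^2$ is a standard device (cf. [HLT, HLL]).

No result of these papers is assumed. Apart from calculus, we use:

- the strong maximum principle, Hopf's lemma, and Kelvin invariance of (1);
- positivity of the first Dirichlet eigenfunction of a ball;
- the first three eigenvalues $0$, $n-1$, $2n$ of $-\Delta_\theta$ on $S^{n-1}$;
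- removability of a point for bounded harmonic functions, and interior regularity for linear elliptic equations [GT].

Constants may depend on $u$, and all $O(\cdot)$ terms are uniform in $\theta$.

## 2. Moving spheres and a priori bounds

Replacing $u$ by $2^{-m}u(x/2)$ only translates $t$. So we may assume that $u$ is smooth and positive on $\overline B_1\setminus\{0\}$.

If $W\ge0$ is smooth and superharmonic on $\overline B_r\setminus\{0\}$, then
$$W\ge\min_{\partial B_r}W. \tag{4}$$
To see this, apply the minimum principle to $W+\delta|x|^{2-n}$ and let $\delta\downarrow0$. In particular,
$$u\ge\mu:=\min_{\partial B_1}u>0.$$

**Lemma 1.** *Let $0<\lambda<|z|\le\frac14$, and suppose that*
$$(2\lambda)^{2m}\max_{\overline B(z,2\lambda^2)}u<\mu. \tag{5}$$
*Then $F(y)=|y-z|^mu(y)$ satisfies $\partial_\nu F>0$ for $0<|y-z|\le\lambda$, where $\nu=(y-z)/|y-z|$.*

*Proof.* For $0<s\le\lambda$, let $y^s=z+s^2(y-z)/|y-z|^2$ be the inversion in $\partial B(z,s)$. The Kelvin transform
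$$u_s(y)=\Big(\frac{s}{|y-z|}\Big)^{2m}u(y^s)$$
is smooth and solves $-\Delta u_s=cu_s^p$ on $\{|y-z|\ge s\}$. On $D_s=\{y:\ 0<|y|\le1,\ |y-z|\ge s\}$ put
$$W_s(y)=u(y)-u_s(y)=|y-z|^{-m}\big(F(y)-F(y^s)\big).$$
If $|y|=1$, then $|y-z|\ge\frac12$ and $|y^s-z|\le2\lambda^2$. So (5) gives $W_s>0$ on $\partial B_1$.

Call $s$ *good* if $W_s\ge0$ on $D_s$. For good $s$ we have $-\Delta W_s=c(u^p-u_s^p)\ge0$. The strong maximum principle and Hopf's lemma then give
$$W_s>0\ \text{ where }|y-z|>s,\qquad 2s^{-m}\partial_\nu F=\partial_\nu W_s>0\ \text{ where }|y-z|=s. \tag{6}$$
It therefore suffices to show that every $s\in(0,\lambda]$ is good. The good set is closed in $(0,\lambda]$ by continuity. We show that it is nonempty and open.

*Nonempty.* Near $z$ we have $\partial_\nu\log F=m/|y-z|+O(1)$. So $F$ increases along the radii of some ball $B(z,\delta)$, and outside this ball $F\ge\delta^m\mu$. If $s<\delta$ is so small that $F\le\delta^m\mu$ on $\overline B(z,s)$, then $s$ is good.

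*Open.* Let $s$ be good. By (6), $\partial_\nu F>0$ on a thin shell $s-\eta\le|y-z|\le s+\eta$. Let $\sigma\in(0,\lambda]$ be close to $s$. If $\sigma\le|y-z|\le s+\eta$, then $y$ and $y^\sigma$ both lie in the shell, because $\sigma^2/(s+\eta)>s-\eta$. Hence $W_\sigma(y)\ge0$. On $D_{s+\eta}$ we have $\inf W_s>0$, by (6) and by (4) near the origin. Since $W_\sigma\to W_s$ uniformly there as $\sigma\to s$, every $\sigma$ close enough to $s$ is good. ∎

If $u\le M$ near $z$, Lemma 1 reaches radii of order $M^{-1/(2m)}$. For large $M$ this is far beyond the natural length scale $M^{-1/m}$ of the equation. The next proof exploits that gap.

**Lemma 2.** *The function $|x|^mu(x)$ is bounded.*

*Proof.* Let $\Lambda$ be the first Dirichlet eigenvalue of the unit ball, and fix $K>0$ with $cK^2>4\Lambda$. Suppose the lemma is false. For $r>0$, let $x$ maximize $|x|^mu(x)$ on $\{r\le|x|\le1\}$, and put
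$$M=u(x),\qquad d=KM^{-1/m},\qquad\theta=x/|x|.$$
Then $u\le M$ outside $B_{|x|}$. As $r\to0$ we have $|x|^mM\to\infty$, so $x\to0$, $M\to\infty$ and $d/|x|\to0$.

Let $y$ be any point of the ball $B=B(x-2d\theta,d)$, and set $z=2x-y$ and $\lambda=6d$. Then $z\in B(x+2d\theta,d)$, so
$$|x|+d\le|z|\le|x|+3d,\qquad 0<|y-z|=2|x-z|\le\lambda.$$
For small $r$, independently of $y$,
$$\lambda<|z|\le\tfrac14,\qquad 2\lambda^2\le d,\qquad(2\lambda)^{2m}M=\frac{(12K)^{2m}}{M}<\mu.$$
The ball $\overline B(z,2\lambda^2)$ lies outside $B_{|x|}$, so (5) holds. Since $x$ is the midpoint of the segment from $z$ to $y$, Lemma 1 gives $F(y)\ge F(x)$, that is, $u(y)\ge2^{-m}M$. Therefore
$$-\Delta u=cu^{2/m}u\ge\frac{cK^2}{4d^2}\,u>\frac{\Lambda}{d^2}\,u\qquad\text{on }B.$$
But if $\varphi>0$ is the first Dirichlet eigenfunction of $B$ and $\mathbf n$ is the outer normal, Green's formula gives
$$\int_B\big(-\Delta u-\Lambda d^{-2}u\big)\varphi=\int_{\partial B}u\,\partial_{\mathbf n}\varphi\le0.$$
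This is a contradiction. ∎

From now on, a bar denotes the average over $\theta\in S^{n-1}$.

**Lemma 3.** *There is $t_0$ such that for $t\ge t_0$,*
$$v\le C,\qquad|v_t|\le Cv,\qquad|\nabla_\theta v|\le Ce^{-t}v,\qquad|\log(v/\bar v)|\le Ce^{-t}. \tag{7}$$

*Proof.* The first bound is Lemma 2. If $0<\lambda<|z|\le\frac14$, then $2\lambda^2\le|z|/2$, so by Lemma 2 the left side of (5) is at most $C|z|^m$. Hence there is $\rho\in(0,\frac18]$ such that (5) holds whenever $0<\lambda<|z|\le2\rho$. With $\lambda=|x-z|$, Lemma 1 says that
$$(z-x)\cdot\nabla\log u(x)\le m\qquad\text{whenever }|x-z|<|z|\le2\rho.$$
Let $0<|x|\le\rho$. Taking $z=x\pm x/3$ gives $|x\cdot\nabla\log u(x)|\le3m$. Taking $z=x\pm\rho\tau$, where $\tau$ is a unit vector orthogonal to $x$, gives $|\tau\cdot\nabla\log u(x)|\le m/\rho$. These yield the second and third bounds, with $t_0=-\log\rho$. The fourth follows from the third by integrating along great circles. ∎

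## 3. The removable case

Put $h=H(v,v_t)-|\nabla_\theta v|^2$. By (2) and integration by parts on the sphere,
$$\bar h'=2\,\overline{v_t\big(v_{tt}+\Delta_\theta v-f(v)\big)}=0.$$
So $P:=\bar h$ is a constant, the *Pohozaev constant*. By (7),
$$|h|\le Cv^2. \tag{8}$$

**Lemma 4.** *If $P\ge0$, then $u$ extends smoothly across $0$.*

*Proof.* From (2) and $c=m^2+m$,
$$(\partial_t^2+\Delta_\theta)\log v=\frac{f(v)}v-\frac{v_t^2+|\nabla_\theta v|^2}{v^2}=-m\,v^{p-1}-\frac{h+2|\nabla_\theta v|^2}{v^2}. \tag{9}$$
By (7) and (8), $h/v^2=h/\bar v^2+O(e^{-t})$ and $v^{p-1}=\bar v^{\,p-1}+O(e^{-t})$. Averaging (9) therefore gives
$$\big(\overline{\log v}\big)''=-m\,\bar v^{\,p-1}-P\,\bar v^{-2}+O(e^{-t}).$$
Now $(\overline{\log v})'$ is bounded by (7), and $P\ge0$. Integrating, we get
$$\int_{t_0}^\infty\bar v^{\,p-1}\,dt<\infty.$$
The integrand has bounded derivative by (7), so also $\bar v\to0$.

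The average of (2) is $\bar v''=(m^2-q)\bar v$, where $q=c\,\overline{v^p}/\bar v\le C\bar v^{\,p-1}$. Thus $q$ is positive and integrable, and tends to $0$. So on some interval $[t_1,\infty)$ the function $\bar v$ is convex, and hence nonincreasing. The function $\bar v'+m\bar v$ is bounded, and
$$\big(e^{-mt}(\bar v'+m\bar v)\big)'=-e^{-mt}q\,\bar v.$$
Integrating from $t\ge t_1$ to $\infty$ gives
$$\big(\log(e^{mt}\bar v)\big)'=\frac{\bar v'+m\bar v}{\bar v}=\int_0^\infty e^{-ms}q(t+s)\,\frac{\bar v(t+s)}{\bar v(t)}\,ds\le\int_0^\infty e^{-ms}q(t+s)\,ds.$$
The integral of the right side over $t\ge t_1$ is at most $m^{-1}\int_{t_1}^\infty q<\infty$. Hence $e^{mt}\bar v$ is bounded, and by (7) so is $u=e^{mt}v$.

The difference between $u$ and the Newtonian potential of $cu^p\mathbf 1_{B_1}$ is bounded and harmonic in the punctured ball, so it extends harmonically across $0$. Thus $u$ extends as a $C^1$ weak solution with $u\ge\mu$, and it is smooth by interior regularity. ∎

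## 4. The singular case

Assume now that $P<0$. By (7) and (8), $|P|\le C\bar v^2$. So for $t\ge t_0$ the values of $v$ lie in a compact subinterval of $(0,\infty)$, and
$$\phi:=v-\bar v=O(e^{-t}).$$
Taylor's formula gives $f(v)=f(\bar v)+f'(\bar v)\phi+O(e^{-2t})$. Since $\bar\phi=0$, equation (2) splits into
$$\bar v''=f(\bar v)+O(e^{-2t}), \tag{10}$$
$$\phi_{tt}+\Delta_\theta\phi=f'(\bar v)\,\phi+O(e^{-2t}). \tag{11}$$

### The average

**Lemma 5.** *There are $\varepsilon\in(0,\varepsilon_0]$ and $T\in\mathbb R$ with $\bar v(t)=v_\varepsilon(t+T)+O(e^{-2t})$.*

*Proof.* The curve $X=(\bar v,\bar v')$ stays in a compact subset of the half-plane $s>0$. By (10) it satisfies $X'=V(X)+O(e^{-2t})$, where $V(s,w)=(w,f(s))$, and
$$\frac d{dt}H(X)=2\bar v'\big(\bar v''-f(\bar v)\big)=O\big(e^{-2t}|\bar v'|\big). \tag{12}$$
So $H(X)=E+O(e^{-2t})$ for some constant $E$. From $(\bar v')^2\le\overline{v_t^2}$ and (7) we get $H(X)\le P+O(e^{-t})$. Hence $E\le P<0$, and $E=H(\varepsilon,0)$ for some $\varepsilon\in(0,\varepsilon_0]$.

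*Case $\varepsilon<\varepsilon_0$.* Since $\nabla H\ne0$ on $\Gamma_\varepsilon$,
$$\operatorname{dist}(X,\Gamma_\varepsilon)\le C|H(X)-E|=O(e^{-2t}).$$
Let $\gamma=(v_\varepsilon,v_\varepsilon')$, with least period $T_\varepsilon$. For $Y$ near $\Gamma_\varepsilon$, define the phase $\Theta(Y)\in\mathbb R/T_\varepsilon\mathbb Z$ by requiring $\gamma(\Theta(Y))$ to be the point of $\Gamma_\varepsilon$ nearest to $Y$. Then $\Theta$ is smooth. Also $d\Theta(V)=1$ on $\Gamma_\varepsilon$, because $\Theta(\gamma(t))=t$. So for large $t$,
$$\frac d{dt}\Theta(X)=1+O(e^{-2t}).$$
Integrating gives $\Theta(X)=t+T+O(e^{-2t})$ for some $T$. Hence $X=\gamma(t+T)+O(e^{-2t})$.

*Case $\varepsilon=\varepsilon_0$.* Put $G=H(X)-E$. The minimum of $H$ is unique and nondegenerate, so $|X-(\varepsilon_0,0)|^2\le CG$. By (12), $|G'|\le Ce^{-2t}\sqrt G$, and so $|(\sqrt{G+\delta}\,)'|\le Ce^{-2t}$ uniformly in $\delta>0$. Integrate from $t$ to $\infty$, using $G\to0$, and let $\delta\downarrow0$. This gives $\sqrt G=O(e^{-2t})$, so $\bar v=\varepsilon_0+O(e^{-2t})$. ∎

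### The nonradial part

Put $\xi(t)=v_\varepsilon(t+T)$. By (11) and Lemma 5,
$$\mathcal L\phi:=\phi_{tt}+\Delta_\theta\phi-f'(\xi)\,\phi=O(e^{-2t}). \tag{13}$$
Define
$$\psi=e^{-t}(m\xi-\xi'),\qquad\omega=e^{-t}\psi,$$
$$Q=f'(\xi)+2n=(m+2)^2-(m+1)(m+2)\,\xi^{p-1}.$$
By (3) and periodicity, $C^{-1}e^{-t}\le\psi\le Ce^{-t}$ and $Q>0$. Differentiating, and using $\xi''=f(\xi)$ and $mp=m+2$, we find
$$\begin{aligned}\psi'&=-(m+1)\psi+c\,e^{-t}\xi^p,\\ \psi''&=\big((m+1)^2-cp\,\xi^{p-1}\big)\psi=\big(f'(\xi)+n-1\big)\psi.\end{aligned} \tag{14}$$
Since $\omega''=e^{-t}(\psi''-2\psi'+\psi)$ and $2(m+1)=n$, it follows that
$$\omega''=Q\,\omega-2c\,\xi^pe^{-2t}. \tag{15}$$

**Lemma 6.** *There is $b\in\mathbb R^n$ with $\phi=(b\cdot\theta)\,\psi+O(e^{-2t})$.*

*Proof.* Write $\phi=A(t)\cdot\theta+\chi$, where $A=n\,\overline{\phi\,\theta}\in\mathbb R^n$. Then $\chi(t,\cdot)$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, so
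$$\overline{|\nabla_\theta\chi|^2}\ge2n\,\overline{\chi^2}.$$
Both $A$ and $\chi$ are $O(e^{-t})$, and $A'$ is bounded by (7). Projecting (13) gives
$$A''=\big(f'(\xi)+n-1\big)A+O(e^{-2t}),\qquad|\mathcal L\chi|\le C_0e^{-2t}.$$

*Degree one.* The Wronskian $A'\psi-A\psi'$ tends to $0$, and by (14) its derivative is $O(e^{-3t})$. So it is itself $O(e^{-3t})$. Dividing by $\psi^2$ gives $(A/\psi)'=O(e^{-t})$. Hence $A=b\,\psi+O(e^{-2t})$ for some $b\in\mathbb R^n$.

*Higher degrees.* Let $N=(\overline{\chi^2})^{1/2}$. Where $N>0$, the function $N$ is smooth, and $(N')^2\le\overline{\chi_t^2}$ by Cauchy–Schwarz. At such points
$$NN''\ge\overline{\chi\chi_{tt}}=\overline{|\nabla_\theta\chi|^2}+f'(\xi)N^2+\overline{\chi\,\mathcal L\chi}\ge QN^2-C_0e^{-2t}N.$$
Choose $k>0$ with $2ck\varepsilon^p\ge C_0$ and $k\omega(t_0)\ge N(t_0)$. The function $N-k\omega$ tends to $0$ as $t\to\infty$. If it were positive somewhere in $[t_0,\infty)$, it would have a positive interior maximum. At that point $N>0$, and (15) would give
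$$0\ge(N-k\omega)''\ge Q\,(N-k\omega)+\big(2ck\,\xi^p-C_0\big)e^{-2t}>0,$$
which is impossible. Hence $N\le k\omega=O(e^{-2t})$.

Finally, let $Z_t=(t-1,t+1)\times S^{n-1}$. The local boundedness estimate for linear elliptic equations [GT, Theorem 8.17] gives
$$\sup_\theta|\chi(t,\theta)|\le C\big(\|\chi\|_{L^2(Z_t)}+\|\mathcal L\chi\|_{L^\infty(Z_t)}\big)$$
for $t\ge t_0+1$. Here $C$ is independent of $t$, because $f'(\xi)$ is bounded. Thus $\chi=O(e^{-2t})$. ∎

## 5. Proof of the theorem

If $P\ge0$, the singularity is removable by Lemma 4. If $P<0$, Lemmas 5 and 6 give
$$v(t,\theta)=\xi+e^{-t}(b\cdot\theta)(m\xi-\xi')+O(e^{-2t}).$$
Set $a=e^Tb$ and
$$\ell=\log|\theta-be^{-t}|=-e^{-t}\,b\cdot\theta+O(e^{-2t}).$$
By the definition of $v_{\varepsilon,a}$ and Taylor's formula,
$$v_{\varepsilon,a}(t+T,\theta)=e^{-m\ell}\,\xi(t+\ell)=\xi+e^{-t}(b\cdot\theta)(m\xi-\xi')+O(e^{-2t}).$$
Therefore $v(t,\theta)=v_{\varepsilon,a}(t+T,\theta)+O(e^{-2t})$, which is the stated expansion. In the notation of [KMPS], it reads $u=u_{\varepsilon,a,T}+O(|x|^\beta)$ with $\beta=\frac{6-n}2>\frac{4-n}2$.

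The two-sided bound on $v=|x|^mu$ was proved at the start of Section 4. It gives $u^{2/(n-2)}\ge C^{-1}|x|^{-1}$ near $0$. So every curve tending to $0$ has infinite length, and the metric is complete at $0$. ∎
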